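\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\Id}{\mathrm{Ideal}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The Global Glimm Property of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the Global Glimm Property passes from a C*-algebra $A$ to the minimal tensor product $A\otimes B$ whenever one of the two factors is exact. In particular, it passes to $C_0(X,A)$ for every $A$ and every locally compact Hausdorff space $X$. It also passes to reduced crossed products by residually properly outer actions of exact groups. These results follow from a new characterization of the property: any two hereditary subalgebras contain almost full hereditary subalgebras between which a prescribed element is arbitrarily small. No assumption is made on comparison, traces or ideal structure.
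\end{abstract}

\maketitle

\section{Introduction}

A C*-algebra $A$ has the Global Glimm Property if for every $a\in A_+$ and $\epsilon>0$ there exists $r\in\overline{aAa}$ such that $r^2=0$ and $(a-\epsilon)_+$ lies in the closed ideal generated by $r$. The property goes back to Kirchberg and R{\o}rdam \cite{KR02}, who used it to pass from weak pure infiniteness to pure infiniteness. It implies that $A$ is nowhere scattered, i.e., that no ideal of a quotient of $A$ is a nonzero elementary C*-algebra. The Global Glimm Problem \cite[Problem LXXIII]{STW} asks for the converse. Positive answers are known under real rank zero \cite{ER}, stable rank one \cite{APRT}, topological dimension zero \cite{NTV}, and for finite dimensional Hausdorff primitive ideal spaces \cite{BKglimm}.

The Global Glimm Property is preserved by hereditary subalgebras, quotients, extensions and stabilization \cite{TV}. Tensor products are more difficult, because square-zero elements that are found locally must be put together without cancelling each other. This leads to two questions about a C*-algebra $A$ with the Global Glimm Property:
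\begin{enumerate}[(i)]
\item does $A\otimes B$, or even just $C([0,1],A)$, have the property?
\item given two hereditary subalgebras of $A$, can they be made almost orthogonal by shrinking them, while almost keeping the ideals that they generate?
\end{enumerate}

Question (i) is the obstacle met by Seth and Vilalta in \cite{SV}. They show that for a pure C*-algebra $A$ and a compact metric space $X$, the algebra $C(X,A)$ is pure exactly when it has the Global Glimm Property. They verify this when all quotients of $A$ are stably finite, and for simple $A$ it follows from \cite[Theorem 4.3]{BKglimm}. At the other extreme, a recent preprint of OpenAI \cite{OAI} proves that purely infinite C*-algebras are strongly purely infinite. This answers (ii) for purely infinite $A$. Together with \cite{KSfill}, it also answers (i) for such $A$ and exact $B$.

Here both questions are answered with no further hypothesis on $A$. Theorem \ref{separation} shows that a strong form of (ii) is equivalent to the Global Glimm Property. Theorem \ref{tensor} shows that $A\otimes B$ has the property provided that $A$ or $B$ is exact. It follows that positive answers to the Global Glimm Problem are preserved by such tensor products. The problem itself is not decided here.

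The proof of Theorem \ref{separation} follows the plan of \cite{OAI}. From that paper we take the idea of shrinking one subalgebra to a graph whose entries are chosen to differ from finitely many elements computed beforehand, the use of a scaling element to obtain a projection, and the iteration of a fixed contraction factor. In \cite{OAI} the choice of the entries and the uniformity of the factor both rest on the comparison available in purely infinite algebras. The Global Glimm Property gives no such comparison. Its place is taken by Proposition \ref{avoid}, which is the main new step. There we show that a first entry can be chosen correctly outside a closed set of primitive ideals, and that over this closed set a certain Cuntz class is forced to be compact and properly infinite. A second entry then deals with that set. All the constants obtained are absolute.

Section \ref{prelims} collects preliminary facts. In Section \ref{sepsection} we answer question (ii). In Section \ref{permanence} we answer question (i) and treat crossed products. The last section contains applications to pure and to purely infinite C*-algebras.

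\section{Preliminaries on the Global Glimm Property}\label{prelims}

Ideals are closed and two-sided, and $\otimes$ is the minimal tensor product. We write $\tilde A$ for the unitization of $A$, $\her(a)$ for $\overline{aAa}$, and $\Id(x)$ for the ideal generated by $x$. We often use that
\begin{equation}\label{spectral}
z^*az\geq\lambda z^*z\qquad\text{whenever } a\geq 0 \text{ and } zz^*\in\her((a-\lambda)_+).
\end{equation}

\subsection{Compact sets of primitive ideals}
For $x\in A$ and $P\in\Prim(A)$ let $\|x\|_P$ be the norm of $x$ in $A/P$. For $\lambda>0$, the set $\{P\mid\|x\|_P\leq\lambda\}$ is closed and the set $\{P\mid\|x\|_P\geq\lambda\}$ is compact \cite[3.3.2 and 3.3.7]{Dix}. Compact sets are not assumed to be Hausdorff or closed.

We say that an element, or a hereditary subalgebra, is \emph{nonzero on} $K\subseteq\Prim(A)$ if it is nonzero in $A/P$ for every $P\in K$. The same terminology is used in $A\otimes\mathcal K$, whose primitive ideals we identify with those of $A$. If $K$ is compact and $x$ is nonzero on $K$, then $\inf_{P\in K}\|x\|_P>0$.

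For a positive contraction $e\in A$ put
\[
A_e:=\{z\in A\mid ez=z=ze\}.
\]
This is a hereditary subalgebra contained in $\her(e)$. Let $E$ be a hereditary subalgebra that is nonzero on a compact set $K$. A finite sum of positive elements of $E$ is then nonzero on $K$. Applying functional calculus to it, we get a positive contraction $e\in E$ such that $A_e$ is nonzero on $K$. Notice that $\|e\|_P=1$ for $P\in K$.

\subsection{Cuntz comparison}
We write $a\precsim b$ for Cuntz subequivalence, $[a]$ for the class of $a$ in $\Cu(A)$, and $\ll$ for compact containment. The following standard facts (see \cite{Ror92,KR00}) are used freely.
\begin{enumerate}[(i)]
\item If $\|a-b\|\leq\epsilon$ then $(a-\epsilon)_+\precsim b$.
\item $[a]\ll[b]$ if and only if $a\precsim(b-\epsilon)_+$ for some $\epsilon>0$.
\item If $a\precsim b$ and $\phi\geq0$ is continuous and vanishes near $0$, then $\phi(a)=x^*x$ for some $x$ with $xx^*\in\her(b)$.
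\item $a\in\Id(b)$ if and only if $[a]\leq\infty\cdot[b]$.
\end{enumerate}

\begin{lemma}\label{reformulation}
The following are equivalent.
\begin{enumerate}[(i)]
\item $A$ has the Global Glimm Property.
\item If $d\in A_+$ is nonzero on a compact set $K$, then $\her(d)$ contains a square-zero element that is nonzero on $K$.
\item If $d\in A_+$ is nonzero on a compact set $K$, then $2[c]\leq[d]$ for some $c\in(A\otimes\mathcal K)_+$ that is nonzero on $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i)$\Rightarrow$(ii), choose $\epsilon$ such that $(d-\epsilon)_+$ is nonzero on $K$. For (ii)$\Rightarrow$(i), take $K=\{P\mid\|d\|_P\geq\epsilon\}$. For (ii)$\Rightarrow$(iii), take $c=r^*r$, where $r$ is the square-zero element.

Assume (iii), and choose $\epsilon$ such that $(c-\epsilon)_+$ is nonzero on $K$. There exist $x_1,x_2$ with $x_i^*x_j=\delta_{ij}(c-\epsilon)_+$ and $x_ix_i^*\in\her(d)$. Then $r=x_1x_2^*$ lies in $\her(d)$, has square zero, and satisfies $r^*r=(x_2x_2^*)^2$. So it is nonzero on $K$.
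\end{proof}

\begin{lemma}\label{additivity}
Let $d\in A_+$ and let $x_1,\dots,x_n\in A$ satisfy $x_ix_i^*\in\her(d)$. Let $g_1,\dots,g_n\in A$ be positive contractions such that $x_i^*x_ig_i=g_i$ and $\|g_ix_i^*x_jg_j\|\leq\frac1{4n}$ for $i\neq j$. Then $\sum_i[(g_i-\frac12)_+]\leq[d]$.
\end{lemma}
\begin{proof}
Let $y$ be the row $(x_1g_1,\dots,x_ng_n)$. Then $yy^*\in\her(d)$, and $y^*y$ is within $\frac14$ of $\mathrm{diag}(g_1^2,\dots,g_n^2)$. Hence $\sum_i[(g_i^2-\frac14)_+]\leq[y^*y]\leq[d]$.
\end{proof}

The next lemma is the scaling element argument of Blackadar and Cuntz \cite{BC}, in the form used in \cite{PR}.

\begin{lemma}\label{projection}
Let $w\in A_+$ satisfy $[w]\ll[w]$ and $2[w]\leq[w]$. Then there is a projection $p\in\her(w)$ such that $w\in\Id(p)$.
\end{lemma}
\begin{proof}
Choose $\epsilon>0$ such that $w\oplus w\precsim(w-\epsilon)_+$. Let $e=\phi(w)$, where $0\leq\phi\leq1$, $\phi$ vanishes near $0$, and $\phi=1$ on $[\epsilon,\infty)$. There exist $x_1,x_2$ with $x_i^*x_j=\delta_{ij}e$ and $x_ix_i^*\in\her((w-\epsilon)_+)$. In particular $ex_i=x_i$. It follows that $s=x_1+(1-e)^{1/2}$ is an isometry in $\tilde A$ and that $s^*x_2=0$. The projection
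\[
p=1-ss^*=e-x_1x_1^*-x_1(1-e)^{1/2}-(1-e)^{1/2}x_1^*
\]
belongs to $\her(w)$ and satisfies $px_2=x_2$. So $e=x_2^*px_2\in\Id(p)$. Finally, $w\precsim(w-\epsilon)_+\precsim e$.
\end{proof}

\subsection{Copies and links}
The Global Glimm Property will be used through the next two lemmas, and through the evident fact that it passes to quotients.

\begin{lemma}\label{copies}
Let $A$ have the Global Glimm Property, let $E$ be a hereditary subalgebra that is nonzero on a compact set $K$, and let $n\in\N$. Then there exist $v_1,\dots,v_n\in E$ and a positive contraction $h\in E$ such that $v_i^*v_j=\delta_{ij}h$ and $A_h$ is nonzero on $K$.

For $n=2$ the same holds in any C*-algebra, provided that $E$ contains a square-zero element that is nonzero on $K$.
\end{lemma}
\begin{proof}
If $r\in E$ has square zero and is nonzero on $K$, then $x_1=r$ and $x_2=|r|$ satisfy $x_i^*x_j=\delta_{ij}k$, with $k=r^*r$ nonzero on $K$.

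Suppose that we have $m$ such elements $x_i\in E$, with polar decompositions $x_i=u_ik^{1/2}$ in $A^{**}$. Apply the first step in $\her(k)$ to get $y_1,y_2$. The elements $u_iy_l$ belong to $E$ and form a family of $2m$ elements of the same kind. So we may assume that $m\geq n$.

Choose $\delta>0$ such that $(k-\delta)_+$ is nonzero on $K$. Let $h=\phi(k)$, where $0\leq\phi\leq1$, $\phi(0)=0$ and $\phi=1$ on $[\delta,\infty)$. Then $v_i=u_ih^{1/2}$ and $h$ are as required.
\end{proof}

Thiel and Vilalta show in \cite[Theorem 7.1]{TV} (see also \cite{TVsoft}) that if $A$ has the Global Glimm Property then $\Cu(A)$ is ideal-filtered. This means that whenever $v'\ll v\ll\infty\cdot x$ and $v\ll\infty\cdot y$, there exists $z$ such that $z\ll x$, $z\ll y$ and $v'\ll\infty\cdot z$. We need the following form of their result.

\begin{lemma}\label{links}
Let $A$ have the Global Glimm Property and let $E,F$ be hereditary subalgebras that are nonzero on a compact set $K$. Then there is a contraction $z\in A$ such that $zz^*\in E$, $z^*z\in F$, and $\|z\|_P=1$ for all $P\in K$.
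\end{lemma}
\begin{proof}
Choose $a\in E_+$ and $b\in F_+$ nonzero on $K$. Since primitive ideals are prime, $\Id(a)\cap\Id(b)$ is nonzero on $K$. So it contains a positive element $v$ such that $(v-1)_+$ is nonzero on $K$. Apply ideal-filteredness to $[(v-1)_+]\ll[(v-\frac12)_+]$, $[a]$ and $[b]$. We get $c\in(A\otimes\mathcal K)_+$, nonzero on $K$, with $c\precsim a$ and $c\precsim b$.

Choose $\epsilon>0$ with $(c-\epsilon)_+$ nonzero on $K$, and write $(c-\epsilon)_+=x^*x=y^*y$ with $xx^*\in E$ and $yy^*\in F$. Then $z_0=xy^*\in A$ satisfies $z_0z_0^*\in E$ and $z_0^*z_0=(yy^*)^2\in F$, and it is nonzero on $K$. Take $z=z_0\max(|z_0|,\delta)^{-1}$ for a small enough $\delta>0$.
\end{proof}

\section{Separation of hereditary subalgebras}\label{sepsection}

\subsection{The separation theorem}
For hereditary subalgebras $E,F\subseteq A$ and $c\in\tilde A$, let
\[
\|c\|_{E,F}:=\sup\{\|pcq\|\mid p\in E,\ q\in F,\ \|p\|\leq1,\ \|q\|\leq 1\}.
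\]
This quantity does not increase when $E$ and $F$ are made smaller.

\begin{theorem}\label{separation}
The following are equivalent for a C*-algebra $A$.
\begin{enumerate}[(i)]
\item $A$ has the Global Glimm Property.
\item Let $E$ and $F$ be hereditary subalgebras that are nonzero on compact sets $K$ and $L$, respectively. Let $c\in\tilde A$ and $\epsilon>0$. Then there exist hereditary subalgebras $E'\subseteq E$ and $F'\subseteq F$, nonzero on $K$ and $L$ respectively, such that $\|c\|_{E',F'}\leq\epsilon$.
\end{enumerate}
\end{theorem}

The proof is given in Subsection \ref{proofsub}. We first show how to choose elements that stay away from given ones in every primitive quotient.

\subsection{Avoiding given elements}
In a unital corner one element is enough.

\begin{lemma}\label{unitalavoid}
Let $A$ have the Global Glimm Property, let $p\in A$ be a projection, and let $b\in A$. Then there is a contraction $s\in pAp$ such that $\|b-s\|_P\geq\frac14$ for every $P\in\Prim(A)$ with $p\notin P$.
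\end{lemma}
\begin{proof}
Let $c=pbp$ and $L=\{P\mid\|c\|_P\geq\frac12\}$. Apply Lemma \ref{copies} to $\her((cc^*-\frac1{16})_+)$ and $L$ to get $v_1,v_2,h$. Put $f=v_1v_1^*$ and $s=p-f$. Since $\|b-s\|_P\geq\|c-s\|_P$, it suffices to estimate the latter.

Let $P$ be such that $p\notin P$. If $h\in P$ then $s=p$ modulo $P$. If $h\notin P$ then $sv_2=v_2\notin P$. In both cases $\|s\|_P=1$. Hence $\|c-s\|_P\geq\frac12$ if $P\notin L$.

If $P\in L$ then $\|f\|_P=1$, and \eqref{spectral} gives $\|f^nc\|_P\geq\frac14$ for all $n$. On the other hand $\|f^ns\|=\|f^n-f^{n+1}\|\to0$. So $\|c-s\|_P\geq\frac14$.
\end{proof}

For a general hereditary subalgebra this argument breaks down, since $b$ cannot be compressed to it. We use two elements instead.

\begin{proposition}\label{avoid}
Let $A$ have the Global Glimm Property, let $E$ be a hereditary subalgebra that is nonzero on a compact set $K$, and let $b_1,b_2\in A$. Then there exist contractions $s_1,s_2\in E$ such that
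\[
\max\big(\|b_1-s_1\|_P,\ \|b_2-s_2\|_P\big)\geq\tfrac18\qquad\text{for all }P\in K.
\]
\end{proposition}
\begin{proof}
Choose positive contractions $e\in E$ and $w\in A_e$ such that $A_w$ is nonzero on $K$. Write $b=b_1$ and $L=\{P\mid\|b\|_P\geq\frac12\}$. Apply Lemma \ref{copies} to $\her((bb^*-\frac1{16})_+)$ and $L$, with $n=2$, and put $f=v_1v_1^*$. Then $f$ is a positive contraction and
\begin{equation}\label{fprops}
2[f]\leq[(bb^*-\tfrac1{16})_+],\qquad \|f^{1/2}b\|_P\geq\tfrac14\quad\text{for }P\in L.
\end{equation}
Let $\theta=\frac1{256}$ and
\[
g=\big(e(1-f)e-(1-\theta)\big)_+\in E.
\]
Consider the closed set
\[
\Phi=\{P\in\Prim(A)\mid g\in P\ \text{ and }\ \|b(1-w)b^*\|_P\leq\tfrac1{16}\}.
\]
We will choose $s_2$ so as to deal with $K\cap\Phi$, and only afterwards choose $s_1$.

Let $Q$ be the quotient of $A$ by the intersection of the ideals in $\Phi$. In this paragraph we compute in $Q$, without changing notation. Since $\|bb^*-bwb^*\|\leq\frac1{16}$, we get from \eqref{fprops} that
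\[
2[f]\leq[bwb^*]\leq[w].
\]
Since $g=0$, we have $e(1-f)e\leq1-\theta$. Multiplying on both sides by $w^{1/2}$, and using $ew=w$, we get
\[
\theta w\leq w^{1/2}fw^{1/2}\leq w^{1/2}(f-\tfrac\theta2)_+w^{1/2}+\tfrac\theta2w.
\]
Thus $w\precsim(f-\frac\theta2)_+$, and so $[w]\ll[f]$. The two inequalities together give $[w]\ll[w]$ and $2[w]\leq[w]$ in $\Cu(Q)$. By Lemma \ref{projection}, there is a projection $p\in\overline{wQw}$ that is nonzero at every point of $K\cap\Phi$. Apply Lemma \ref{unitalavoid} in $Q$ to $p$ and $b_2$, and lift the resulting element to a contraction $s_2\in E$. Then
\[
\|b_2-s_2\|_P\geq\tfrac14\qquad\text{for all }P\in K\cap\Phi.
\]

Now let
\[
K'=\{P\in K\mid\|b_2-s_2\|_P\leq\tfrac18\ \text{ and }\ \|b(1-w)b^*\|_P\leq\tfrac1{16}\}.
\]
This set is closed in $K$, hence compact. It does not meet $\Phi$, so $g$ is nonzero on $K'$. By Lemma \ref{links} there is a contraction $s_1$ such that
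\[
s_1s_1^*\in\her(g),\qquad s_1^*s_1\in A_w,\qquad \|s_1\|_P=1\quad\text{for }P\in K'.
\]
In particular $s_1\in E$. By \eqref{spectral} we have $s_1^*e(1-f)es_1\geq(1-\theta)s_1^*s_1$, whence
\[
s_1^*(1-e^2)s_1+s_1^*efes_1\leq\theta.
\]
As $(1-e)^2\leq1-e^2$, this gives
\begin{equation}\label{fs}
\|f^{1/2}s_1\|\leq\|f^{1/2}es_1\|+\|(1-e)s_1\|\leq2\sqrt\theta=\tfrac18.
\end{equation}

Let $P\in K$ be such that $\|b_2-s_2\|_P\leq\frac18$. It remains to check that $\|b-s_1\|_P\geq\frac18$. There are three cases.

If $P\notin K'$ then $\|b(1-w)^{1/2}\|_P>\frac14$, while $s_1(1-w)^{1/2}=0$.

If $P\in K'\setminus L$ then $\|s_1\|_P=1$, while $\|b\|_P<\frac12$.

If $P\in L$ then $\|f^{1/2}(b-s_1)\|_P\geq\frac14-\frac18$, by \eqref{fprops} and \eqref{fs}.
\end{proof}

\subsection{Proof of the separation theorem}\label{proofsub}
The next proposition adapts the graph construction of \cite{OAI}, keeping track of the constants.

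\begin{proposition}\label{contraction}
Let $\rho=(1-\frac12\cdot10^{-4})^{1/2}$. Let $A$ have the Global Glimm Property, let $E$ and $F$ be hereditary subalgebras that are nonzero on compact sets $K$ and $L$, and let $c\in A$ be a contraction. Then there exist hereditary subalgebras $E'\subseteq E$ and $F'\subseteq F$, nonzero on $K$ and $L$ respectively, such that $\|c\|_{E',F'}\leq\rho$.
\end{proposition}
\begin{proof}
By Lemma \ref{copies}, find $v_0,v_1,v_2,h\in E$ with $v_i^*v_j=\delta_{ij}h$ and $A_h$ nonzero on $K$. Choose positive contractions $e\in A_h$ and $t\in A_e$ with $t$ nonzero on $K$. Choose a positive contraction $b\in F$ such that $\|b\|_P=1$ for $P\in L$. Put
\[
y=cb,\qquad y_i=v_i^*y,\qquad x=ey_0y_0^*e\in A_h,\qquad z=y_0^*e\,\max(x,\tfrac1{16})^{-1}.
\]
Then $\|z\|\leq4$. Moreover, $sey_0z=s$ for every $s\in\her((x-\frac1{16})_+)$.

Apply Proposition \ref{avoid} to this last hereditary subalgebra, the compact set $\{P\mid\|x\|_P\geq\frac14\}$, and the elements $y_1z$ and $y_2z$. We get contractions $s_1,s_2\in\her((x-\frac1{16})_+)\subseteq A_h$ such that
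\begin{equation}\label{missed}
\max_{i=1,2}\|y_iz-s_i\|_P\geq\tfrac18\qquad\text{whenever }\|x\|_P\geq\tfrac14.
\end{equation}

Let $u=v_0+v_1s_1+v_2s_2$. Then $\|u\|\leq\sqrt3$, $v_0^*ut=t$, and $v_i^*ut=s_it$ for $i=1,2$. In particular, $ut\in E$ is nonzero on $K$. Choose a positive contraction $p\in\her(ut^2u^*)$ such that $E':=A_p$ is nonzero on $K$. Since $p\in\overline{utA}$, we have
\begin{equation}\label{graph}
ev_0^*p=v_0^*p,\qquad p=uev_0^*p,\qquad v_i^*p=s_iv_0^*p\quad(i=1,2).
\end{equation}

Let $d=b(1-c^*p^2c)b\in\her(b)_+$ and $\eta=\frac1{100}$. We claim that $\|d\|_P\geq\eta^2$ for all $P\in L$. Suppose that this fails for some $P\in L$. Then
\[
\|py\|_P^2=\|b^2-d\|_P\geq1-\eta^2.
\]
Also, $y^*(1-p)^2y\leq y^*(1-p^2)y\leq d$, and so $\|(1-p)y\|_P\leq\eta$. The second identity in \eqref{graph} now gives
\[
(1-\eta^2)^{1/2}\leq\|py\|_P\leq\sqrt3\,(\|ey_0\|_P+\eta).
\]
Hence $\|ey_0\|_P\geq\frac12$, that is, $\|x\|_P\geq\frac14$. The other two identities in \eqref{graph} give
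\begin{align*}
\|(1-e)y_0\|_P&=\|(1-e)v_0^*(1-p)y\|_P\leq\eta,\\
\|y_i-s_iy_0\|_P&=\|(v_i^*-s_iv_0^*)(1-p)y\|_P\leq2\eta.
\end{align*}
So $\|y_i-s_iey_0\|_P\leq3\eta$. Multiplying on the right by $z$, we get $\|y_iz-s_i\|_P\leq12\eta<\frac18$ for $i=1,2$. This contradicts \eqref{missed} and proves the claim.

Let $\delta=\eta^2/2$ and $m=b(d-\delta)_+$. By the claim, and because $d\in\her(b)$, the element $m$ is nonzero on $L$. Let $F'=\her(mm^*)\subseteq F$. If $q=ba$ with $a\in(d-\delta)_+A$, then by \eqref{spectral}
\[
q^*(1-c^*p^2c)q=a^*da\geq\delta a^*a\geq\delta q^*q.
\]
By continuity the inequality between the outer terms holds for all $q\in F'$. Thus $\|pcq\|\leq\rho\|q\|$ for $q\in F'$. Since $p$ is a unit for $E'$, we conclude that $\|c\|_{E',F'}\leq\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{separation}]
(i)$\Rightarrow$(ii). Suppose that $\|c\|_{E,F}\leq\gamma$, with $\gamma>0$. Choose positive contractions $e\in E$ and $f\in F$ such that $A_e$ is nonzero on $K$ and $A_f$ is nonzero on $L$. Apply Proposition \ref{contraction} to $A_e$, $A_f$ and the contraction $ecf/\gamma\in A$. The resulting subalgebras satisfy $\|c\|_{E',F'}=\|ecf\|_{E',F'}\leq\rho\gamma$. Since $\rho<1$ is an absolute constant, finitely many repetitions of this step give (ii).

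(ii)$\Rightarrow$(i). Let $d\in A_+$ be nonzero on a compact set $K$, and let $P\in K$. Apply (ii) with $E=F=\her(d)$, the compact set $\{P\}$, and $c=1$. We get positive contractions $p,q\in\her(d)$ with $\|p\|_P=\|q\|_P=1$ and $\|pq\|\leq\frac12$. Then neither $(p-q)_+$ nor $(p-q)_-$ belongs to $P$. As $P$ is prime, some element of the form $r=(p-q)_+a(p-q)_-$ is not in $P$. It lies in $\her(d)$, has square zero, and is nonzero on a compact neighborhood of $P$.

By compactness and the last sentence of Lemma \ref{copies}, we can cover $K$ by compact sets $K_1,\dots,K_n$ and find $v_{i,1},v_{i,2},h_i\in\her(d)$ such that $v_{i,k}^*v_{i,l}=\delta_{kl}h_i$ and $A_{h_i}$ is nonzero on $K_i$. Applying (ii) finitely many times, we find positive contractions $g_i\in A_{h_i}$, of norm one at every point of $K_i$, such that
\[
\|g_iv_{i,k}^*v_{j,l}g_j\|\leq\tfrac1{8n}\qquad\text{for all }i\neq j\text{ and all }k,l.
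\]
Lemma \ref{additivity}, applied to the $2n$ elements $v_{i,k}$, gives $2\sum_i[(g_i-\frac12)_+]\leq[d]$. So condition (iii) of Lemma \ref{reformulation} holds.
\end{proof}

\section{Permanence properties}\label{permanence}

\subsection{A general criterion}
The passage from a separation property in $A$ to a larger algebra is modeled on the filling families of Kirchberg and Sierakowski \cite{KSfill,KScrossed}. In the next proposition $A$ acts on $D$ through a $*$-homomorphism $A\to M(D)$, which we suppress from the notation.

\begin{proposition}\label{criterion}
Let $A$ have the Global Glimm Property and let $\mathcal B\subseteq M(D)$ be a C*-subalgebra commuting with $A$. Assume the following.
\begin{enumerate}[(a)]
\item $D$ is contained in the closed linear span of the products $cu$, where $c\in A$ and where $u\in M(D)$ satisfies $ua=\alpha(a)u$ for some automorphism $\alpha$ of $A$ and all $a\in A$.
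\item If $d\in D_+$, $P\in\Prim(D)$ and $d\notin P$, then there exist $a\in A_+$ and $b\in\mathcal B_+$ such that $ab\in D\setminus P$ and $ab\precsim d$.
\end{enumerate}
Let $d\in D_+$ be nonzero on a compact set $K\subseteq\Prim(D)$ and let $m\in\N$. Then there exist $h_1,\dots,h_n\in A_+$ and $e_1,\dots,e_n\in\mathcal B_+$ such that $h_ie_i\in D$, $\sum_ih_ie_i$ is nonzero on $K$, and
\[
m\sum_{i=1}^n[h_ie_i]\leq[d].
\]
In particular, $D$ has the Global Glimm Property.
\end{proposition}
\begin{proof}
Given $P\in K$, take $a$ and $b$ as in (b), and choose $\delta>0$ such that $(a-2\delta)_+(b-2\delta)_+\notin P$. Put
\[
E=\overline{(a-\delta)_+A(a-\delta)_+},\quad L=\{Q\in\Prim(A)\mid\|a\|_Q\geq2\delta\},\quad e=(b-2\delta)_+.
\]
Let $f=\chi(b)$, where $0\leq\chi\leq1$, $\chi=0$ on $[0,\delta]$ and $\chi=1$ on $[2\delta,\infty)$. Choose $x\in D$ with $xx^*\in\her(d)$ and $x^*x=\phi(ab)$, where $\phi$ vanishes near $0$ and equals $1$ on $[\delta^2,\infty)$. The element $(a-\delta)_+f$ belongs to $D$, and $x^*x$ is a unit for it. Since $f$ commutes with $A$, it follows that
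\[
pf\in D\quad\text{and}\quad x^*x\,pf=pf\qquad\text{for all }p\in E.
\]
By compactness, there are finitely many such systems, indexed by $i=1,\dots,n$, such that $\sum_i(a_i-2\delta_i)_+e_i$ is nonzero on $K$. Each $E_i$ is nonzero on the compact set $L_i$.

Let $i<j$. By (a), $x_i^*x_j$ is within $\frac1{8n}$ of a finite sum $\sum_kc_ku_k$, with associated automorphisms $\alpha_k$. For $p\in E_i$ and $q\in E_j$ we have
\[
pf_i\,c_ku_k\,qf_j=f_i\,\big(pc_k\alpha_k(q)\big)\,u_kf_j.
\]
Apply Theorem \ref{separation} to $E_i$, $\alpha_k(E_j)$ and $c_k$, for one triple $(i,j,k)$ after another. At each step the subalgebras shrink, so the earlier estimates persist. We may thus assume that $E_i$ is still nonzero on $L_i$ and that
\[
\|pf_i\,x_i^*x_j\,qf_j\|\leq\tfrac1{4n}
\]
for all $i\neq j$ and all positive contractions $p\in E_i$ and $q\in E_j$.

Choose a positive contraction $p_i\in E_i$ such that $A_{p_i}$ is nonzero on $L_i$, and put $g_i=p_if_i$. By Lemma \ref{additivity},
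\[
\sum_i[(g_i-\tfrac12)_+]\leq[d].
\]
By Lemma \ref{copies} there exist $v_{i,1},\dots,v_{i,m}\in A_{p_i}$ such that $v_{i,k}^*v_{i,l}=\delta_{kl}h_i$, with $h_i$ nonzero on $L_i$. The elements $y_k=v_{i,k}e_i^{1/2}$ satisfy $g_iy_k=y_k$ and $y_k^*y_l=\delta_{kl}h_ie_i$. Hence they belong to $D$, and $m[h_ie_i]\leq[(g_i-\frac12)_+]$. This gives the desired inequality.

Finally, $(a_i-2\delta_i)_+$ lies in the ideal of $A$ generated by $h_i$, because $h_i$ is nonzero on $L_i$. As $e_i$ commutes with $A$, the element $(a_i-2\delta_i)_+e_i$ lies in the ideal of $D$ generated by $h_ie_i$. So $\sum_ih_ie_i$ is nonzero on $K$. The last assertion follows from Lemma \ref{reformulation}, taking $m=2$.
\end{proof}

\subsection{Tensor products}

\begin{theorem}\label{tensor}
Let $A$ and $B$ be C*-algebras, at least one of which is exact. If $A$ has the Global Glimm Property, then so does $A\otimes B$. In particular, $C_0(X,A)$ has the Global Glimm Property for every locally compact Hausdorff space $X$.
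\end{theorem}
\begin{proof}
We apply Proposition \ref{criterion} with $D=A\otimes B$ and $\mathcal B=1\otimes B$. Condition (a) holds with $u=1\otimes b$ and $\alpha=\mathrm{id}$. Condition (b) is known from \cite{KSfill}; we include the argument.

Let $d\in D_+$ and $P\in\Prim(D)$ with $d\notin P$. Since one factor is exact, there exist ideals $I\subseteq A$ and $J\subseteq B$ such that $P=I\otimes B+A\otimes J$ and $D/P=(A/I)\otimes(B/J)$; see \cite[Propositions 2.16 and 2.17]{BKhaus}. By Kirchberg's slice lemma \cite[Lemma 4.1.9]{Ror02}, every nonzero positive element of a minimal tensor product Cuntz dominates a nonzero elementary tensor of positive elements. So there exist $x\in D$ and positive contractions $a\in A$ and $b\in B$, of norm one modulo $I$ and $J$, such that $\|x^*dx-a\otimes b\|_P<\frac14$.

Let $e$ and $f$ be far enough along approximate units of $I$ and $J$, and put $g=(1-e)\otimes(1-f)$. Then
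\[
\|gx^*dxg-a'\otimes b'\|<\tfrac14,
\]
where $a'=(1-e)a(1-e)$ and $b'=(1-f)b(1-f)$. Hence
\[
(a'-\tfrac12)_+\otimes(b'-\tfrac12)_+\precsim(a'\otimes b'-\tfrac14)_+\precsim d.
\]
The element on the left is not in $P$. This proves (b).
\end{proof}

Let us say that the Global Glimm Problem has a positive answer for $A$ if $A$ either has the Global Glimm Property or is not nowhere scattered.

\begin{corollary}
Let $A$ and $B$ be C*-algebras, at least one of which is exact. If the Global Glimm Problem has a positive answer for $A$ and for $B$, then it has a positive answer for $A\otimes B$.
\end{corollary}
\begin{proof}
Suppose that ideals $I\subseteq A$ and $J\subseteq B$ both have nonzero elementary quotients. Then so does the ideal $I\otimes J$ of $A\otimes B$. Thus, if $A\otimes B$ is nowhere scattered then so is one of the factors. That factor has the Global Glimm Property, and Theorem \ref{tensor} applies.
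\end{proof}

For example, $A\otimes B$ has the Global Glimm Property if $B$ is exact and $A$ is simple and non-elementary, or is nowhere scattered and of real rank zero or stable rank one.

\subsection{Crossed products}
Proper outerness is understood as in \cite{OP}.

\begin{theorem}
Let a countable exact group $G$ act on a separable C*-algebra $A$ with the Global Glimm Property. Suppose that every non-trivial element of $G$ acts properly outerly on $A/I$, for every invariant ideal $I\neq A$. Then $A\rtimes_rG$ has the Global Glimm Property.
\end{theorem}
\begin{proof}
We apply Proposition \ref{criterion} with $D=A\rtimes_rG$ and $\mathcal B=\mathbb C1$. Condition (a) holds with the canonical unitaries. Condition (b) is known from \cite{KScrossed}; again we include the argument.

Let $P\in\Prim(D)$ and $I=P\cap A$. Since $G$ is exact, $D/(I\rtimes_rG)=(A/I)\rtimes_rG$. Let $\mathbb E$ be the canonical faithful expectation of this algebra onto $A/I$, and let $y$ be a positive element with $\|\mathbb E(y)\|=1$. Approximating $y$ by a finite sum and using \cite[Lemma 7.1]{OP}, we find a positive contraction $x\in A/I$ such that
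\[
\|x\mathbb E(y)x\|>\tfrac12\qquad\text{and}\qquad\|xyx-x\mathbb E(y)x\|<\tfrac12.
\]
Thus every nonzero positive element of $(A/I)\rtimes_rG$ Cuntz dominates a nonzero positive element of $A/I$. The image of $P$ meets $A/I$ only in $0$, so $P=I\rtimes_rG$.

Now let $d\in D_+\setminus P$. By the above, there exist $x\in D$ and a positive contraction $a\in A$, of norm one modulo $I$, such that $\|x^*dx-a\|_P<\frac12$. An approximate unit of $I$ is also one for $P$. So for $e$ far enough along it, the element $((1-e)a(1-e)-\frac12)_+$ is Cuntz below $d$ and is not in $P$.
\end{proof}

\section{Further remarks}

\subsection{Pure C*-algebras}
A C*-algebra is pure if its Cuntz semigroup is almost unperforated and almost divisible. Pure C*-algebras have the Global Glimm Property. Moreover, for $A$ pure and $X$ a compact metric space, $C(X,A)$ is pure if and only if it has the Global Glimm Property; see \cite[Section 5]{SV} for both statements. So Theorem \ref{tensor} removes the additional hypotheses from the main theorem of \cite{SV}:

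\begin{corollary}
If $A$ is pure and $X$ is a compact metric space, then $C(X,A)$ is pure.
\end{corollary}

\subsection{Purely infinite C*-algebras}
Recall that $A$ is purely infinite if and only if $2[a]\leq[a]$ for all $a\in A_+$ \cite[Theorem 4.16]{KR00}. It is weakly purely infinite if there exists $n$ such that $2n[a]\leq n[a]$ for all $a\in A_+$.

\begin{remark}\label{spi}
Theorem \ref{separation} contains the theorem of \cite{OAI} that a purely infinite C*-algebra $A$ is strongly purely infinite. Indeed, $A$ has the Global Glimm Property by Lemma \ref{reformulation}. Let $a,b\in A_+$, $c\in A$ and $\epsilon>0$, and put $\psi(\lambda)=\max(\lambda,\epsilon)^{-1/2}$. Choose $E'\subseteq\her((a-\epsilon)_+)$ and $F'\subseteq\her((b-\epsilon)_+)$, nonzero on $\{P\mid\|a\|_P\geq2\epsilon\}$ and $\{P\mid\|b\|_P\geq2\epsilon\}$, such that $\|\psi(a)c\psi(b)\|_{E',F'}\leq\epsilon$. By pure infiniteness, there exist $x,y$ such that
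\[
x^*x=(a-3\epsilon)_+,\quad xx^*\in E',\qquad y^*y=(b-3\epsilon)_+,\quad yy^*\in F'.
\]
Then $s=\psi(a)x$ and $t=\psi(b)y$ satisfy $s^*as=(a-3\epsilon)_+$, $t^*bt=(b-3\epsilon)_+$, and $\|s^*ct\|\leq\epsilon\|a\|^{1/2}\|b\|^{1/2}$.
\end{remark}

It is shown in \cite{OAI} that exact weakly purely infinite C*-algebras are purely infinite; the non-exact case is left open there. In the next corollary $B$ need not be exact.

\begin{corollary}
Let $A$ have the Global Glimm Property, let $B$ be weakly purely infinite, and suppose that one of them is exact. Then $A\otimes B$ is strongly purely infinite.
\end{corollary}
\begin{proof}
Let $n$ be such that $2n[b]\leq n[b]$ for all $b\in B_+$. Let $d\in(A\otimes B)_+$ and $\epsilon>0$. Apply Proposition \ref{criterion}, as in the proof of Theorem \ref{tensor}, with $m=n$ and $K=\{P\mid\|d\|_P\geq\epsilon\}$. The class $w=n\sum_i[h_i\otimes e_i]$ satisfies $2w\leq w\leq[d]$ and $[(d-\epsilon)_+]\leq\infty\cdot w=w$. Hence $2[(d-\epsilon)_+]\leq[d]$ for all $\epsilon>0$. So $A\otimes B$ is purely infinite, and Remark \ref{spi} applies.
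\end{proof}

\subsection{Other tensor norms}
Theorem \ref{tensor} fails for the maximal tensor product, even when both factors are exact. The algebra $C_r^*(\mathbb F_2)$ is simple and non-elementary, so it has the Global Glimm Property. However, its maximal tensor square maps onto the C*-algebra generated by the left and right regular representations. This algebra contains the compact operators \cite{AO}, so the maximal tensor square is not nowhere scattered.

For the minimal tensor product, exactness was used only to describe the primitive ideals of $A\otimes B$.

\begin{problem}
Suppose that $A$ has the Global Glimm Property and that $A\otimes B$ is nowhere scattered. Must $A\otimes B$ have the Global Glimm Property when neither factor is exact?
\end{problem}

\end{document}
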